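\documentclass[reqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the structural stability of three dimensional transonic shocks with an external force}
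\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weng, Zhang and Zhou proved that a planar transonic shock, held in a rectangular nozzle by an external force, persists under three dimensional perturbations of the supersonic flow, the exit pressure and the force. We give a short proof of their theorem, with the same regularity and the same estimates. Each streamline is labelled by the point where it leaves the shock. In these coordinates the isentropic Euler equations and the Rankine-Hugoniot conditions define a smooth map between suitable Banach spaces, and its derivative at the background solution is inverted by solving one scalar elliptic problem. The theorem then follows from the implicit function theorem and the contraction principle. No vorticity equation, enlarged div-curl system or second order boundary condition is needed.
\end{abstract}

\begin{center}
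\begin{minipage}{5.5in}
Mathematics Subject Classifications 2020: 35L67, 35M12, 76H05, 76N15.\\
Key words: transonic shocks, external force, streamline coordinates, implicit function theorem.
\end{minipage}
\end{center}

\section{Introduction and main results}

This paper concerns transonic shocks for the steady isentropic Euler system with an external force,
\begin{equation}\label{euler}
\begin{cases}
\dv(\rho\bu)=0,\\
\dv(\rho\bu\otimes\bu)+\na P=\rho\na\Phi .
\end{cases}
\end{equation}
The unknowns are the velocity $\bu=(u_1,u_2,u_3)$ and the density $\rho>0$. The pressure is $P=\rho^\gamma$ with $\gamma>1$, and the potential $\Phi$ is given. A state $\Psi=(\bu,P)$ is supersonic or subsonic according as $|\bu|$ is larger or smaller than $c(\rho)=(\gamma\rho^{\gamma-1})^{1/2}$.

Without a force, a normal shock can stand anywhere in a flat nozzle. Perturbations of this degenerate configuration were studied in \cite{CF03,XY08} for potential flows, and in \cite{C08,CY08} for three dimensional Euler flows whose shock passes through a prescribed point. Fang and Xin \cite{FX21} located the shock in two dimensional almost flat nozzles without such a condition. In a divergent nozzle the exit pressure selects the shock position. Stability was proved there in \cite{LXY09,LXY13} in two dimensions and in \cite{WXX21} for axisymmetric flows. Liu, Xu and Yuan \cite{LXY16} treated three dimensional perturbations of spherical shocks under a structural condition on the background, and Yuan and Zhao \cite{YZ18} studied ducts with friction.

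Weng and Xin \cite{WX23} proved the three dimensional stability of cylindrical shocks with no structural condition, by means of their deformation-curl decomposition \cite{WX19}. With the same method, Weng, Zhang and Zhou \cite{WZZ} proved Theorem \ref{main} below, which extends the two dimensional result of Weng and Yang \cite{WY22}. The method also underlies the later works \cite{W25,WY26,WZ26}. Our purpose is to give a simpler proof of the theorem of \cite{WZZ}.

Fix $\al\in(0,1)$, and let the nozzle be
\[
\mc N=(L_0,L_1)\times E,\qquad E=(-1,1)^2 .
\]
We write $x'=(x_2,x_3)$, $\bu'=(u_2,u_3)$, $\na'=(\p_2,\p_3)$ and $\Delta'=\p_2^2+\p_3^2$. A bracket $[g]=g^+-g^-$ denotes the downstream value minus the upstream value. Let $\bar\Phi(x_1)$ be a smooth function with $\bar f=d\bar\Phi/dx_1>0$ on $[L_0,L_1]$. The \emph{background solution} is a one dimensional transonic shock located at $x_1=L_s\in(L_0,L_1)$. It consists of a supersonic state $\bar\Psi^-$ and a subsonic state $\bar\Psi^+$, of the form $\bar\Psi^\pm=(\bar u^\pm,0,0,\bar P^\pm)(x_1)$, such that for a constant $m>0$
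\begin{equation}\label{bg}
\begin{cases}
\bar\rho^\pm\bar u^\pm=m,\qquad \dfrac{d}{dx_1}(m\bar u^\pm+\bar P^\pm)=\bar\rho^\pm\bar f,\\[6pt]
[m\bar u+\bar P](L_s)=0,\qquad [\bar P](L_s)>0,\qquad \bar P^+(L_1)=P_e .
\end{cases}
\end{equation}
For a given supersonic state at $L_0$, there is exactly one such solution for each $P_e$ in a certain open interval \cite{WY22}. We continue $\bar\Psi^-$ to $[L_0,L_1]$, and $\bar\Psi^+$ slightly to the left of $L_s$, as solutions of the first line of \eqref{bg}.

The force and the state at the entrance are perturbed to
\begin{equation}\label{data}
\Phi=\bar\Phi+\eps\Phi_0,\qquad \Psi^-(L_0,x')=\bar\Psi^-(L_0)+\eps\Psi_0^-(x'),
\end{equation}
and the conditions on the walls and at the exit are
\begin{gather}
u_j=0\quad\text{on } x_j=\pm1,\quad j=2,3,\label{slip}\\
P(L_1,x')=P_e+\eps P_{ex}(x').\label{exit}
\end{gather}
A state is called \emph{compatible} if, for $j=2,3$,
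\begin{equation}\label{comp}
u_j=\p_j^2u_j=0,\qquad \p_ju_i=0\ \ (i\ne j),\qquad \p_jP=0\qquad\text{on } x_j=\pm1 .
\end{equation}
The data $\Phi_0\in C^{2,\al}(\overline{\mc N})$ and $\Psi_0^-,P_{ex}\in C^{2,\al}(\overline E)$ are subject to the conditions
\begin{equation}\label{compdata}
\Psi_0^-\text{ is compatible},\qquad \p_j\Phi_0=\p_jP_{ex}=0\quad\text{on } x_j=\pm1,\quad j=2,3 .
\end{equation}
As in \cite{WZZ}, the supersonic flow is fixed before the shock problem is posed (see Remark \ref{rem}). It is a solution $\Psi^-$ of \eqref{euler}, \eqref{data} and \eqref{slip} in $\mc N$ such that
\begin{equation}\label{up}
\Psi^-\text{ is compatible},\qquad \|\Psi^--\bar\Psi^-\|_{C^{2,\al}(\overline{\mc N})}\le C_0\eps .
\end{equation}

The \emph{transonic shock problem} is to find a front $x_1=\xi(x')$ and a solution $\Psi^+$ of \eqref{euler} in $\mc N^+=\mc N\cap\{x_1>\xi(x')\}$ that satisfy \eqref{slip}, \eqref{exit} and the Rankine-Hugoniot conditions
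\begin{equation}\label{rh}
[\rho\bu\cdot\bn]=0,\qquad [(\rho\bu\cdot\bn)\bu+P\bn]=0\qquad\text{on } x_1=\xi(x'),\qquad \bn=(1,-\na'\xi).
\end{equation}

\begin{theorem}[Weng, Zhang and Zhou \cite{WZZ}]\label{main}
Let the data satisfy \eqref{compdata}, and let $\Psi^-$ be the supersonic flow in \eqref{up}. There are $\eps_0,C_*>0$, depending only on the background solution, $\al$, $C_0$ and the $C^{2,\al}$ norms of $\Phi_0$ and $P_{ex}$, such that for $0<\eps<\eps_0$ the transonic shock problem has exactly one solution $(\Psi^+,\xi)$ with the following properties.
\begin{enumerate}[(i)]
\item The front belongs to $C^{3,\al}(\overline E)$, with
\[
\|\xi-L_s\|_{C^{3,\al}(\overline E)}\le C_*\eps,\qquad \p_j\xi=\p_j^3\xi=0\quad\text{on } x_j=\pm1,\quad j=2,3 .
\]
\item The state $\Psi^+\in C^{2,\al}(\overline{\mc N^+})$ satisfies \eqref{comp}, the entropy condition $P^+>P^-$ on the front, and
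\[
\|\Psi^+-\bar\Psi^+\|_{C^{2,\al}(\overline{\mc N^+})}\le C_*\eps .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
In \cite{WZZ}, property \eqref{up} is quoted from the hyperbolic theory of \cite{BS07} ahead of the theorem, and we do not reprove it. That theory gives \eqref{up} when the data, reflected across the walls, are sufficiently smooth. Multidimensional hyperbolic systems need not propagate H\"older regularity, so for data that are merely $C^{2,\al}$ one should read \eqref{up} as a hypothesis on the incoming flow, both there and here. The regularity of $\bar f$ is not specified in \cite{WZZ}, where the background is differentiated freely; we take it to be smooth.
\end{remark}

We now describe the proof. The obstacle to using the implicit function theorem is that the solution of a transport equation depends on the velocity field with a loss of one derivative. The iteration in \cite{WZZ} transports the Bernoulli function and one component of the vorticity, and then recovers the velocity from a deformation-curl system. That system has an auxiliary unknown and a second order condition on the front.

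We instead take the streamlines as coordinate lines. The Bernoulli function then depends on two variables only, and the coordinate map is an explicit integral of the unknowns. The key observation is that the nonlinear part of the momentum equation is built from expressions $p\na q$ and their curls. These lie in the range of the linearized momentum operator, with no loss of derivatives (Lemma \ref{product}). Taking this range as the target space, we can apply the implicit function theorem to the equations and jump conditions as they stand. No nonlinear remainder has to be computed, and the compatibility conditions follow at the end from uniqueness.

Several ingredients come from earlier work. The use of Lagrangian variables to remove a loss of derivatives goes back to Ebin and Marsden \cite{EM70}, and \eqref{weber} below is a steady form of the classical identities of Cauchy and Weber. Streamline coordinates are customary for two dimensional and axisymmetric shocks \cite{FX21,LXY13,WXX21}. For a different, incompressible problem in three dimensions, Buffoni and Wahl\'en \cite{BW19} used two stream functions and Nash-Moser iteration. Reflection across flat walls is used in \cite{CY08,WX23,WZZ}. The reduction of the linear problem to a nonlocal equation for a potential, and its treatment by Fredholm theory and Fourier series, follow \cite{WX23,WZZ}; see \cite{LXY09,WY22} for two dimensions. Those papers also combine a bound in a high norm with contraction in a low norm. None of their results is used in the proof.

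Section \ref{sec2} reformulates the problem on a fixed domain and reduces Theorem \ref{main} to Theorem \ref{fixed}. Section \ref{sec3} proves Theorem \ref{fixed}.

\section{The reformulation of the transonic shock problem}\label{sec2}

Throughout, $k\in\{1,2\}$. Constants $C$ and smallness conditions depend only on the quantities listed in Theorem \ref{main}. We use the elementary facts that H\"older spaces are Banach algebras, that $g\mapsto G\circ g$ is a smooth map on them when $G$ is smooth, and that compositions of $C^{k,\al}$ maps and inverses of $C^{k,\al}$ diffeomorphisms are $C^{k,\al}$, with the corresponding bounds.

\subsection{Reflection across the walls}\label{reflect}

Let $\T=(\R/4\mathbb Z)^2$. For $j=2,3$, the reflection $x_j\mapsto 2-x_j$ of $\R\times\T$ fixes both planes $x_j=\pm1$. It acts on scalar functions by composition, and on states by composition together with a change of the sign of $u_j$. The equations \eqref{euler} and \eqref{rh} are invariant under this action. We call a function or a state \emph{symmetric} if both reflections fix it.

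The even extension of $g\in C^{2,\al}$ across a wall $x_j=\pm1$ is $C^{2,\al}$ if and only if $\p_jg=0$ on the wall. For the odd extension the condition is $g=\p_j^2g=0$, and for the even extension in $C^{3,\al}$ it is $\p_jg=\p_j^3g=0$. By \eqref{compdata} and \eqref{up}, we may therefore regard $\Phi_0$, $P_{ex}$ and $\Psi^-$ as symmetric $C^{2,\al}$ functions defined for $x'\in\T$, with comparable norms.

The \emph{periodic problem} is to solve \eqref{euler}, \eqref{exit} and \eqref{rh} for a front $\xi$ on $\T$ and a state $\Psi^+$ in
\[
\Omega_\xi=\{(x_1,x'):\ \xi(x')<x_1<L_1,\ x'\in\T\}.
\]
By the same extension rules, its symmetric solutions of class $C^{2,\al}\times C^{3,\al}$ correspond exactly to the solutions of that class in the nozzle which satisfy the wall conditions in (i) and (ii). We shall solve the periodic problem without imposing symmetry.

\subsection{Streamline coordinates}

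From now on we drop the superscript $+$ from the components of $\Psi^+$ and $\bar\Psi^+$. The enthalpy and the Bernoulli function are
\begin{equation}\label{bern}
h(\rho)=\frac{\gamma}{\gamma-1}\rho^{\gamma-1},\qquad B=\frac12|\bu|^2+h(\rho)-\Phi .
\end{equation}
For $C^1$ flows with $\rho>0$, the system \eqref{euler} is equivalent to
\begin{equation}\label{crocco}
\dv(\rho\bu)=0,\qquad \mathbf G:=(\bu\cdot\na)\bu-\tfrac12\na|\bu|^2+\na B=0 .
\end{equation}
Since $\bu\cdot\mathbf G=\bu\cdot\na B$, the function $B$ is constant on the streamlines of a solution. In particular its downstream background value $\bar B$ is a constant.

Let $\D=(L_s,L_1)\times\T$. Our unknown is
\[
W=(\bv,b,s)\in\mc V_k:=C^{k,\al}(\oD)^3\times C^{k,\al}(\T)\times C^{k+1,\al}(\T),
\]
whose entries are the perturbations of the velocity, the Bernoulli function and the front. The norm of $\mc V_k$ is written $\|\cdot\|_k$ and is normalized so that $\|\cdot\|_1\le\|\cdot\|_2$. For small $W$ and $y\in\oD$, define successively
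\begin{equation}\label{coord}
\begin{aligned}
&\xi=L_s+s(y'),&&\ell=\frac{L_1-\xi}{L_1-L_s},&&X_1=\xi+(y_1-L_s)\ell,\\
&\bU=\bar u(X_1)\mathbf e_1+\bv,\quad&&\tau=\frac{\ell}{U_1},&&X'=y'+\int_{L_s}^{y_1}(\tau\bU')(t,y')\,dt .
\end{aligned}
\end{equation}
The map $X=(X_1,X')$ satisfies
\begin{equation}\label{stream}
\p_1X=\tau\bU,\qquad X(L_s,y')=(\xi(y'),y'),\qquad X_1(L_1,y')=L_1 .
\end{equation}
Put $Y=X-y$, which is periodic in $y'$ and vanishes when $W=0$. The formulas \eqref{coord} contain no derivatives. Hence
\begin{equation}\label{smooth}
W\mapsto(Y,\bU,\tau)\ \text{ is smooth from a neighbourhood of $0$ in $\mc V_k$ to } C^{k,\al}(\oD)^7 .
\end{equation}

\begin{lemma}\label{chart}
Let $\eps$ be small.
\begin{enumerate}[(a)]
\item If $\|W\|_k$ is small, then $X$ is a $C^{k,\al}$ diffeomorphism of $\oD$ onto $\overline{\Omega_\xi}$. The relations $\bu\circ X=\bU$, $B\circ X=\bar B+b$ and \eqref{bern} define a state $\Psi^+$ with
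\[
\|\Psi^+-\bar\Psi^+\|_{C^{k,\al}(\overline{\Omega_\xi})}\le C(\|W\|_k+\eps).
\]
\item Suppose that $\Psi^+$ solves \eqref{euler} in $\Omega_\xi$ and that
$\eta=\|\Psi^+-\bar\Psi^+\|_{C^{1,\al}(\overline{\Omega_\xi})}+\|\xi-L_s\|_{C^{2,\al}(\T)}$
is small. Then $(\Psi^+,\xi)$ arises as in (a) from some $W$ with $\|W\|_1\le C(\eta+\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $Y$ to $\R^3$, periodically in $y'$ and independently of $y_1$ on each side of $[L_s,L_1]$. Its Lipschitz constant is at most $1/2$, so $X=y+Y$ is a bi-Lipschitz bijection of $\R^3$ that commutes with the periods. For $y_1<L_s$ we have $X=(y_1+s(y'),y')$, so this half space is mapped onto $\{x_1<\xi(x')\}$. Moreover $X_1>L_1$ exactly when $y_1>L_1$. Thus $X$ maps $\oD$ onto $\overline{\Omega_\xi}$, and $X^{-1}$ is bounded in $C^{k,\al}$ by the inverse function theorem. The estimate follows from
\[
\bu-\bar u\mathbf e_1=\bv\circ X^{-1},\qquad h(\rho)-h(\bar\rho)=b\circ X^{-1}-\tfrac12(|\bu|^2-\bar u^2)+\eps\Phi_0 .
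\]

(b) Put $s=\xi-L_s$ and define $\ell$ and $X_1$ by \eqref{coord}. Extend $\bu'/u_1$ to $\R\times\T$ with $C^{1,\al}$ norm at most $C\eta$, and solve
\[
\p_1X'=\ell\,(\bu'/u_1)(X_1,X'),\qquad X'(L_s,y')=y' .
\]
The variational equation and Gronwall's inequality bound $X-y$ in $C^{1,\al}(\oD)$. The function $X_1-\xi(X')$ vanishes at $y_1=L_s$, and its $y_1$-derivative is $\ell(1+O(\eta^2))>0$. So $X$ takes values in $\overline{\Omega_\xi}$, and the curves $y_1\mapsto X(y)$ are streamlines. Set $\bv=(\bu-\bar u\mathbf e_1)\circ X$ and $b=B\circ X-\bar B$. Then $b$ is independent of $y_1$, the formulas \eqref{coord} hold, and $\|W\|_1\le C(\eta+\eps)$.
\end{proof}

\subsection{The problem on the fixed domain}

The perturbed data enter the equations only through the compositions
\begin{equation}\label{dW}
d(W)=\Big(\eps\Phi_0\circ X,\ \ (\Psi^--\bar\Psi^-)\circ X(L_s,\cdot),\ \ \eps P_{ex}\circ X'(L_1,\cdot)\Big).
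\end{equation}
These need not depend smoothly on $W$, so we first replace them by a free parameter
\[
d=(d_1,d_2,d_3)\in\mc P_k:=C^{k,\al}(\oD)\times C^{k,\al}(\T)^4\times C^{k,\al}(\T),
\]
whose norm is also written $\|\cdot\|_k$. For small $(W,d)$ put
\[
R=h^{-1}\Big(\bar B+b-\tfrac12|\bU|^2+\bar\Phi(X_1)+d_1\Big),\qquad \bn=(1,-\na's),
\]
and define $F(W,d)=(F_1,\dots,F_6)$ by
\begin{equation}\label{F}
\begin{aligned}
F_1&=\tr\big(D(R\bU)\,(DX)^{-1}\big)&&\text{in }\D,\\
F_2&=\big(\p_1\bU\cdot\p_jX-\p_j\bU\cdot\p_1X+\tau\p_jb\big)_{j=2,3}\quad&&\text{in }\D,\\
F_3&=[\rho\bu\cdot\bn]&&\text{on }y_1=L_s,\\
F_4&=[(\rho\bu\cdot\bn)u_1+P]-\bar u(L_s)F_3&&\text{on }y_1=L_s,\\
F_5&=[(\rho\bu\cdot\bn)\bu']-[P]\na's&&\text{on }y_1=L_s,\\
F_6&=R^\gamma-P_e-d_3&&\text{on }y_1=L_1 .
\end{aligned}
\end{equation}
Here $D$ denotes the Jacobian matrix. In the brackets the downstream state is $(\bU,R^\gamma)(L_s,\cdot)$ and the upstream state is $\bar\Psi^-(L_s+s)+d_2$.

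\begin{lemma}\label{equiv}
For small $\|W\|_1$ and $\eps$, the pair $(\Psi^+,\xi)$ of Lemma \ref{chart}(a) solves the periodic problem if and only if $F(W,d(W))=0$.
\end{lemma}

\begin{proof}
For $d=d(W)$ we have $R=\rho\circ X$ and $F_1=\dv(\rho\bu)\circ X$. The chain rule and $\p_1X=\tau\bU$ give
\begin{equation}\label{weber}
\tau\,(\mathbf G\circ X)\cdot\p_iX=\p_1\bU\cdot\p_iX-\p_i\bU\cdot\p_1X+\tau\p_ib,\qquad i=1,2,3 .
\end{equation}
The right side vanishes identically for $i=1$. Since $\tau>0$ and the vectors $\p_iX$ form a basis, $\mathbf G=0$ is equivalent to $F_2=0$. Finally, $F_3=F_4=F_5=0$ is \eqref{rh}, and $F_6=0$ is \eqref{exit}.
\end{proof}

\begin{theorem}\label{fixed}
For every sufficiently small $r>0$ there is $\eps_0>0$ such that, for $0<\eps<\eps_0$, the equation $F(W,d(W))=0$ has exactly one solution with $\|W\|_1\le r$. This solution lies in $\mc V_2$, and $\|W\|_2\le C\eps$.
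\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{fixed}]
Fix a small $r$. Lemmas \ref{chart}(a) and \ref{equiv} turn $W$ into a solution $(\Psi^+,\xi)$ of the periodic problem with the estimates in (i) and (ii). For small $\eps$ it is subsonic, and it satisfies the entropy condition because $[\bar P](L_s)>0$. By Lemmas \ref{chart}(b) and \ref{equiv}, there is $\delta>0$, independent of $\eps$, such that it is the only periodic solution with $\eta\le\delta$.

Since the data are symmetric, both reflections of $(\Psi^+,\xi)$ are periodic solutions with $\eta\le C\eps\le\delta$. Hence $(\Psi^+,\xi)$ is symmetric. By Section \ref{reflect}, its restriction to the nozzle satisfies all the wall conditions. Any solution in the nozzle with properties (i) and (ii) extends to a periodic solution with $\eta\le CC_*\eps\le\delta$, and so coincides with this one.
\end{proof}

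\section{The linearized problem and the proof of Theorem \ref{fixed}}\label{sec3}

We choose a target space in which $F$ is smooth, compute and invert the derivative of $F$ at the origin, and then restore the dependence of $d$ on $W$.

\medskip
\textbf{Step 1.} The target space. Let
\[
\mc Z_k=\big\{\p_1\mathbf z-\na'\theta:\ \mathbf z\in C^{k,\al}(\oD)^2,\ \theta\in C^{k,\al}(\oD)\big\},
\]
normed by the infimum of $\|\mathbf z\|_{C^{k,\al}}+\|\theta\|_{C^{k,\al}}$ over all representations. This is the quotient of $C^{k,\al}(\oD)^3$ by a closed subspace. It is therefore a Banach space, and it embeds continuously in $C^{k-1,\al}(\oD)^2$.

\begin{lemma}\label{product}
The bilinear maps $(p,q)\mapsto p\na'q$ and $(p,q)\mapsto\p_1p\,\na'q-\p_1q\,\na'p$ are bounded from $C^{k,\al}(\oD)\times C^{k,\al}(\oD)$ to $\mc Z_k$.
\end{lemma}

\begin{proof}
Extend $p$ and $q$, with comparable norms, to a flat three dimensional torus containing $\oD$. Let $\mathbf c$ be the mean of $p\na q$, and let $\mathbf H$ be the solution with mean zero of
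\[
\Delta\mathbf H=p\na q-\mathbf c .
\]
Then $\Delta\curl\mathbf H=\na p\times\na q$ in the sense of distributions. Both right sides are in $C^{k-1,\al}$. By Schauder theory on the torus, $\Delta^{-1}$ is bounded from $C^{k-1,\al}$ to $C^{k+1,\al}$ on functions with mean zero. So both $\mathbf H$ and $\curl\mathbf H$ are bounded in $C^{k+1,\al}$ by $C\|p\|_{C^{k,\al}}\|q\|_{C^{k,\al}}$. Consequently
\[
p\na q=\zeta+\na\chi,\qquad \zeta=\mathbf c-\curl\curl\mathbf H,\qquad \chi=\dv\mathbf H,
\]
where $\zeta=(\zeta_1,\zeta')$ and $\chi$ obey the same bound in $C^{k,\al}$. The lemma follows from the identities
\begin{gather*}
p\na'q=\p_1\int_{L_s}^{y_1}\zeta'(t,y')\,dt+\na'\chi,\\
\p_1p\,\na'q-\p_1q\,\na'p=\p_1(p\na'q)-\na'(p\,\p_1q)=\p_1\zeta'-\na'\zeta_1,
\end{gather*}
in which the middle expression of the last line is understood as a distribution.
\end{proof}

Substituting $X=y+Y$ in \eqref{F}, we find
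\begin{equation}\label{F2}
F_2=\p_1\bU'-\na'U_1+\sum_{i=1}^3\big(\p_1U_i\,\na'Y_i-\p_1Y_i\,\na'U_i\big)+\tau\na'b .
\end{equation}
By Lemma \ref{product}, this is a sum of bounded linear and bilinear maps of $(Y,\bU,\tau,b)$ with values in $\mc Z_k$. The component $F_1$ is a smooth function of $R$, $\bU$ and the first derivatives of $R$, $\bU$, $Y$. The other components are smooth functions of $s$, $\na's$, $d_2$, $d_3$ and the traces of $R$ and $\bU$. In view of \eqref{smooth}, $F$ is a smooth map from a neighbourhood of the origin in $\mc V_k\times\mc P_k$ to
\[
\mc Y_k=C^{k-1,\al}(\oD)\times\mc Z_k\times C^{k,\al}(\T)\times C^{k,\al}(\T)\times C^{k,\al}(\T)^2\times C^{k,\al}(\T).
\]

\medskip
\textbf{Step 2.} The derivative $\mc A=D_WF(0,0)$. Let $d=0$, and take first $W=(0,0,s)$. This describes the background flow with a displaced front: $X'=y'$, $R=\bar\rho(X_1)$ and $R\bU=m\mathbf e_1$. Hence $F_1$, $F_2$, $F_3$ and $F_6$ vanish, while
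\[
F_4=[m\bar u+\bar P](L_s+s),\qquad F_5=-[\bar P](L_s+s)\,\na's .
\]
By \eqref{bg} we have $F(0,0)=0$, and the linear parts of these two expressions are $([\bar\rho]\bar f)(L_s)\,s$ and $-[\bar P](L_s)\na's$.

Next take $W=(\bv,b,0)$, so that $Y_1=0$. Introduce
\[
a=\bar\rho\Big(1-\frac{\bar u^2}{c^2(\bar\rho)}\Big),\qquad \beta=\frac{\bar\rho}{\bar u},\qquad w=v_1-\frac b{\bar u},\qquad J=aw+\beta b .
\]
The coefficients $a$ and $\beta$ are smooth positive functions of $y_1$, since the background is subsonic. As $dh/d\rho=c^2/\rho$, the linear parts of $R$, $R^\gamma$ and $R\bU$ are, respectively,
\[
-\frac{mw}{c^2(\bar\rho)},\qquad -mw,\qquad (J,\bar\rho\bv').
\]
At $W=0$ we have $D(R\bU)=0$ and $DX=I$, so the linear part of $F_1$ is the divergence of $(J,\bar\rho\bv')$. In the sum in \eqref{F2}, the term $i=1$ vanishes and the other two are quadratic. The linear part of $F_4$ is $mv_1-mw=\bar\rho b$. Adding the two cases gives
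\begin{equation}\label{A}
\begin{aligned}
\mc A_1W&=\p_1J+\bar\rho\,\na'\!\cdot\bv',\qquad&\mc A_2W&=\p_1\bv'-\na'w,\\
\mc A_3W&=J|_{y_1=L_s},&\mc A_4W&=\big(\bar\rho b+[\bar\rho]\bar f s\big)|_{y_1=L_s},\\
\mc A_6W&=-mw|_{y_1=L_1},&\mc A_5W&=\big(m\bv'-[\bar P]\na's\big)|_{y_1=L_s}.
\end{aligned}
\end{equation}

\medskip
\textbf{Step 3.} The solvability of the linearized problem.

\begin{proposition}\label{iso}
For $k=1,2$, the operator $\mc A:\mc V_k\to\mc Y_k$ is an isomorphism.
\end{proposition}

\begin{proof}
We use $(w,\bv',b,s)$ as coordinates on $\mc V_k$. By the open mapping theorem, it suffices to show that the right column $(\mc A_2,\mc A_4,\mc A_5)$ of \eqref{A} is onto, and that the left column $(\mc A_1,\mc A_3,\mc A_6)$ is bijective on the kernel of the right column.

The right column takes any prescribed value $(\p_1\mathbf z-\na'\theta,\,g_4,\,\mathbf g_5)$ at
\[
w=\theta,\qquad \bv'=\mathbf z-\mathbf z(L_s,\cdot)+\frac{\mathbf g_5}{m},\qquad b=\frac{g_4}{\bar\rho(L_s)},\qquad s=0 .
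\]
Its kernel consists exactly of the elements
\begin{equation}\label{kernel}
(w,\bv')=\na\psi,\qquad s=\mu\psi(L_s,\cdot),\qquad b=-\kappa\psi(L_s,\cdot),\qquad \psi\in C^{k+1,\al}(\oD),
\end{equation}
where
\[
\mu=\frac{m}{[\bar P](L_s)}>0,\qquad \kappa=\mu\,\frac{([\bar\rho]\bar f)(L_s)}{\bar\rho(L_s)}>0 .
\]
Indeed, these elements clearly lie in the kernel, and each of them determines $\psi$. Conversely, for $W$ in the kernel put $\psi=s/\mu+\int_{L_s}^{y_1}w(t,y')\,dt$. Then $\p_1\psi=w$, and $\mc A_2W=\mc A_5W=0$ gives $\na'\psi=\bv'$. Thus $\na\psi\in C^{k,\al}$, that is, $\psi\in C^{k+1,\al}$. The formula for $b$ is the equation $\mc A_4W=0$.

On \eqref{kernel} the left column becomes the operator
\[
\mc K\psi=\big(\p_1J+\bar\rho\Delta'\psi,\ \ J|_{y_1=L_s},\ \ -m\p_1\psi|_{y_1=L_1}\big),\qquad J=a\p_1\psi-\kappa\beta\,\psi(L_s,\cdot),
\]
from $C^{k+1,\al}(\oD)$ to $C^{k-1,\al}(\oD)\times C^{k,\al}(\T)^2$. Compare it with the Robin problem
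\[
\p_1(a\p_1\psi)+\bar\rho\Delta'\psi=g\ \text{ in }\D,\qquad \p_\nu\psi+\psi=g_0\ \text{ on }\p\D,
\]
where $\nu$ is the outer normal. This problem has a unique solution $\psi\in C^{k+1,\al}(\oD)$ for all $g\in C^{k-1,\al}(\oD)$ and $g_0\in C^{k,\al}(\p\D)$. For $k=1$ this is \cite[Theorem 6.31]{GT}, since $\D$ is diffeomorphic to a toroidal shell in $\R^3$. The case $k=2$ follows by taking difference quotients in $y'$ and solving the equation for $\p_1^2\psi$. Up to nonzero constant factors in the boundary components, $\mc K$ differs from the Robin operator by terms that contain only the undifferentiated traces of $\psi$. These terms are compact, so $\mc K$ is Fredholm of index zero.

It remains to show that $\mc K\psi=0$ implies $\psi=0$. Let $e$ be a real eigenfunction on $\T$, with $-\Delta'e=\lambda e$ and $\lambda\ge0$, and put $\phi(t)=\int_\T\psi(t,y')e(y')\,dy'$. The first two components of $\mc K\psi=0$ give $J=-\int_{L_s}^{y_1}\bar\rho\Delta'\psi\,dt$. Together with the third, this yields
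\begin{equation}\label{volterra}
a(t)\frac{d\phi}{dt}(t)=\kappa\beta(t)\phi(L_s)+\lambda\int_{L_s}^t\bar\rho\phi\,d\sigma,\qquad \frac{d\phi}{dt}(L_1)=0 .
\end{equation}
Suppose that $\phi(L_s)>0$. Then $d\phi/dt$ is positive at $L_s$ and has a first zero $t_0\in(L_s,L_1]$. On $[L_s,t_0]$ we have $\phi>0$, so the right side of the first equation in \eqref{volterra} is positive at $t_0$, a contradiction. The same argument applies to $-\phi$. Thus $\phi(L_s)=0$, and \eqref{volterra} gives $\phi\equiv0$ by Gronwall's inequality. All Fourier coefficients of $\psi$ vanish, so $\psi=0$.
\end{proof}

\textbf{Step 4.} The nonlinear problem. By Step 1 and Proposition \ref{iso}, the implicit function theorem in Banach spaces applies to $F$ for both values of $k$. Let $r>0$ be small and put $\mc B_k=\{W\in\mc V_k:\|W\|_k\le r\}$. The case $k=1$ shows that, for $\|d\|_1$ small, $F(\cdot,d)$ has exactly one zero $S(d)$ in $\mc B_1$, and that $S$ is Lipschitz. The case $k=2$ gives, for $\|d\|_2$ small, a zero whose $\mc V_2$ norm is at most $C\|d\|_2$. This zero lies in $\mc B_1$, so it equals $S(d)$. Thus, for parameters that are small in the respective norms,
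\begin{equation}\label{S}
\|S(d)\|_k\le C\|d\|_k,\qquad \|S(d)-S(\tilde d)\|_1\le C\|d-\tilde d\|_1 .
\end{equation}

Each component of $d(W)$ in \eqref{dW} is $g\circ X$ or a trace of it, where $g$ is a fixed function on the convex set $[L_0,L_1]\times\R^2$ with $\|g\|_{C^{2,\al}}\le C\eps$. In the identity
\[
g\circ X-g\circ\tilde X=(X-\tilde X)\cdot\int_0^1\na g\big(tX+(1-t)\tilde X\big)\,dt,
\]
the integral has $C^{1,\al}$ norm at most $C\eps$ when $W,\tilde W\in\mc B_1$. Using \eqref{smooth}, we obtain
\begin{equation}\label{d}
\|d(W)\|_k\le C\eps\ \text{ on }\mc B_k,\qquad \|d(W)-d(\tilde W)\|_1\le C\eps\|W-\tilde W\|_1\ \text{ on }\mc B_1 .
\end{equation}

For small $\eps$, \eqref{S} and \eqref{d} show that $W\mapsto S(d(W))$ is a contraction of $\mc B_1$ into itself. Its fixed points are exactly the solutions of $F(W,d(W))=0$ in $\mc B_1$, so there is exactly one such solution. The same map sends $\mc B_2$ into $\{\|W\|_2\le C\eps\}\subset\mc B_2$. The iterates starting from $0$ therefore satisfy $\|W\|_2\le C\eps$, and by the Arzel\`a-Ascoli theorem so does their limit. This proves Theorem \ref{fixed}, and with it Theorem \ref{main}. \qed

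\end{document}
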